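\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{Traces with nonempty interior and positive density\\ for the Euclidean and hyperbolic Radial Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coupier, Flammant \& Tran proved that the asymptotic directions of any infinite subtree of the hyperbolic Radial Spanning Tree (RST) form a set of positive measure. Their argument depends on negative curvature. We remove this hypothesis and strengthen the conclusion. In $\R^{d+1}$ as well as in $\H^{d+1}$, for every $d\geq1$, the trace at infinity of each subtree is a.s.\ the closure of its interior. Moreover, each infinite subtree contains a positive asymptotic proportion of all the vertices.
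\end{abstract}

\section{Introduction}

The subtrees of a geometric random tree compete for space. For those which survive, the basic tool is the method of Howard \& Newman \cite{HN}. It applies to \textit{straight} trees, whose remote subtrees lie in narrow cones, and it shows that each infinite branch has an asymptotic direction and that each direction is reached. An infinite subtree therefore leaves a nonempty \textit{trace at infinity}, made of the directions of its branches. The method gives no lower bound on the size of this trace.

We study this question for the Radial Spanning Tree (RST) of Baccelli \& Bordenave \cite{BB}, in which each point of a Poisson Point Process (PPP) is linked to its nearest neighbor among the points closer to the origin. Straightness was obtained in \cite{BB} for $\R^2$, by Coupier, Flammant \& Tran \cite{CFT1} for $\H^{d+1}$, and recently by Garcia-Sanchez \cite{GS2} for $\R^{d+1}$. The branches of the planar tree are further described in \cite{BCT}.

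The closest earlier result is the main theorem of Coupier, Flammant \& Tran \cite{CFT2}: in $\H^{d+1}$, every infinite subtree a.s.\ has a trace of positive measure. In dimension $2$ this excludes three branches with a common direction, a property also known for exponential last-passage percolation \cite{Cou} and for the directed landscape \cite{Bus}. The proof in \cite{CFT2} uses that a vertex at distance $r$ from the root generates a thick trace with probability bounded below uniformly in $r$. As its authors point out, this is particular to the hyperbolic metric.\\

Our main result (Theorem \ref{thm:main}) holds in both geometries and in all dimensions. The trace of an infinite subtree contains a spherical cap, and is in fact the closure of its interior. The subtree also has a positive asymptotic density, in analogy with the Kesten--Stigum theorem \cite{KS}. In $\H^{d+1}$ these statements follow rather quickly from \cite{CFT1,CFT2}. Almost all the work concerns $\R^{d+1}$.

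There, the uniform lower bound is replaced by a comparison of two small probabilities. Given the PPP in the ball of radius $2^k$, let $X_k$ be the expected final density of the subtree, suitably normalized. A variance estimate shows that $\sum_kX_k<\infty$ when the final density vanishes. A coalescence estimate shows that the conditional probability of survival is at most $C(k\log k)X_k$. Since $\sum_k1/(k\log k)$ diverges, zero density forces extinction. As in \cite{CFT2}, the last step is the martingale convergence theorem. Interior points are then found in two ways. For $d\leq2$, almost every direction is reached by a single branch. For $d\geq3$, the angular distribution of the subtree has a continuous density, which we prove with spherical harmonics.

Several tools are adapted from earlier work. Forcing a local pattern to regenerate a path is an idea developed for the Directed Spanning Forest in \cite{CSST,GS1} and, together with a symmetrization, for the RST in \cite{GS2}. Branches are counted by the pairing argument of Bramson \& Griffeath \cite{BG}. The control of all paths at once is a lattice animal bound in the spirit of \cite{CGGK}.\\

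Section \ref{sec:not} fixes notations and Section \ref{sec:main} states the theorem. Section \ref{sec:proof} deduces it from four lemmas. Section \ref{sec:regen} sets up the regeneration structure, and the four lemmas are proved in Sections \ref{sec:coal} to \ref{sec:cont}. The lattice animal bound is proved in the appendix.

\section{Geometry and notations}\label{sec:not}

The ambient space is $\R^{d+1}$ or $\H^{d+1}$, $d\geq1$, with an origin $0$. We write $|x|$ for the distance from $0$ to $x$, $ru$ for the point at distance $r$ in the direction $u\in\Sd$, and $\angle(x,y)$ for the angle at $0$. The uniform probability measure on $\Sd$ is $\sigma$. Open balls are denoted by $B(x,r)$, and $B(r):=B(0,r)$, $S(r):=\partial B(r)$.

Let $\NN$ be a homogeneous PPP of intensity $\lambda>0$, and let $\FF_r$ be the $\sigma$-field generated by $\NN\cap B(r)$. In $\R^{d+1}$ we take $\lambda=1$ by scaling. The positive constants $c,C$ depend only on $d$ and may change from line to line. A quantity is $O(r^{-\infty})$ if it is $O(r^{-q})$ for every $q$. An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has probability $O(r^{-\infty})$, where $r$ is the radius under discussion. From Section \ref{sec:proof} on, the radii $r,s,t$ are integers, assumed large whenever needed, while $R$ is real.

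\section{Main results}\label{sec:main}

\noindent\textbf{The RST.} The \textit{ancestor} $A(x)$ of a point $x\neq0$, in $\NN$ or not, is the point of $(\NN\cup\{0\})\cap B(|x|)$ closest to $x$. Ties a.s.\ do not occur for a given $x$ or for $x\in\NN$, and are otherwise broken arbitrarily. The RST has vertex set $\NN\cup\{0\}$ and edges $(x,A(x))$, $x\in\NN$. The \textit{trajectory} of $x$ is $\pi_x:=(x,A(x),A^2(x),\dots,0)$. The set of \textit{descendants} $\DD(z)$ of a vertex $z$ consists of the vertices whose trajectory contains $z$. A \textit{branch} is an infinite sequence of vertices with $z_0=0$ and $A(z_{n+1})=z_n$.

\begin{property}[\cite{BB,BCT,CFT1,GS2}]\label{prop:known}
In $\R^{d+1}$ and in $\H^{d+1}$, a.s.\ all degrees are finite, the angular diameter of $\DD(z)$ tends to $0$ as $|z|\to\infty$, each branch has an asymptotic direction, and each direction is reached by a branch. In $\R^2$ and in $\H^{d+1}$, a deterministic direction is a.s.\ reached by exactly one branch.
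\end{property}

\noindent\textbf{Trace and density.} The \textit{trace} $\DD^\infty(z)\subset\Sd$ is the set of asymptotic directions of the branches through $z$. It is nonempty if and only if $\DD(z)$ is infinite. The main theorem of \cite{CFT2} states that in $\H^{d+1}$, a.s.\ $\sigma(\DD^\infty(z))>0$ for every $z$ with infinitely many descendants.

\begin{theorem}\label{thm:main}
Consider the RST in $\R^{d+1}$ or in $\H^{d+1}$, with $d\geq1$ and $\lambda>0$. Almost surely, the following holds for every vertex $z$.
\begin{itemize}
\item[$(i)$] The trace $\DD^\infty(z)$ is the closure of its interior in $\Sd$. In particular, either $\DD(z)$ is finite or $\DD^\infty(z)$ contains a spherical cap of positive radius.
\item[$(ii)$] The limit
\[
W(z):=\lim_{R\to\infty}\frac{\#(\DD(z)\cap B(R))}{\#(\NN\cap B(R))}
\]
exists and is at most $\sigma(\DD^\infty(z))$. It is positive if and only if $\DD(z)$ is infinite.
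\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Global strategy}

It suffices to treat one vertex at a time. Fix integers $j,r_0\geq 1$. Let $z$ be the $j$-th closest Poisson point to $0$ if this point lies in $B(r_0)$, and $z:=0$ otherwise. Then $z$ is $\FF_r$-measurable for $r\geq r_0$. A point $x$ of the space is \textit{red} if $z\in\pi_x$. Set
\[
f_R(u):=\ind_{\{Ru\text{ is red}\}},\qquad F_R:=\int f_R\,d\sigma,\qquad
a_r:=\begin{cases}r^{-1/2}\log r&\text{if }d=1,\\ r^{1-d}&\text{if }d\geq2.\end{cases}
\]
The next four lemmas concern $\R^{d+1}$. In the first two, $e_r$ denotes a nonnegative $\FF_r$-measurable variable with $\E[e_r]=O(r^{-\infty})$.

\begin{lemma}\label{lem:var}
$F_R$ converges in $L^2$ to a variable $W$, and $\E|F_R-W|\leq CR^{-1/5}$ for large $R$. Moreover, with $\mu_r:=\E[W\,|\,\FF_r]$,
\[
\Var(W\,|\,\FF_r)\leq Ca_r\mu_r+e_r .
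\]
\end{lemma}

\begin{lemma}\label{lem:surv}
$\P(\#\DD(z)=\infty\,|\,\FF_r)\leq C(\log r)(\log\log r)\,\mu_r/a_r+e_r$.
\end{lemma}

\begin{lemma}\label{lem:uniq}
If $d=2$, a deterministic direction is a.s.\ reached by exactly one branch.
\end{lemma}

\begin{lemma}\label{lem:cont}
Let $d\geq3$, and let $f$ be a weak limit of $f_R$ in $L^2(\P\otimes\sigma)$ along a sequence $R\to\infty$. Then a.s.\ $f$ agrees $\sigma$-a.e.\ with a continuous function on $\Sd$.
\end{lemma}

\subsection{Survival forces a positive mass}

Let us deduce from Lemmas \ref{lem:var} and \ref{lem:surv} that, in $\R^{d+1}$,
\begin{equation}\label{eq:KS}
W>0\quad\text{a.s.\ on }\{\#\DD(z)=\infty\}.
\end{equation}
With the constant $C$ and the errors $e_r$ of Lemma \ref{lem:var}, put $b_k:=Ca_{2^k}$, $X_k:=\mu_{2^k}/b_k$ and $\varepsilon_k:=e_{2^k}/b_k^2$. Then $\sum_k\E[\varepsilon_k]<\infty$ and
\begin{equation}\label{eq:m2}
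\E[(W/b_k)^2\,|\,\FF_{2^k}]\leq X_k^2+X_k+\varepsilon_k .
\end{equation}
If $X_k>1$ and $\varepsilon_k\leq1$, the Cauchy--Schwarz inequality gives $\P(W>0\,|\,\FF_{2^k})\geq1/3$. By martingale convergence, $W>0$ a.s.\ on the event that $X_k>1$ infinitely often.

For large $k$ we have $b_k\geq\frac43b_{k+1}$, so $X_{k+1}\geq\frac43\E[W/b_k\,|\,\FF_{2^{k+1}}]$. Using $y\wedge32\geq y-y^2/32$ and \eqref{eq:m2}, we get on $\{X_k\leq1\}$
\[
\E[X_{k+1}\wedge32\,|\,\FF_{2^k}]\geq\tfrac43X_k-\tfrac1{18}(2X_k+\varepsilon_k)\geq X_k+\tfrac15X_k-\varepsilon_k .
\]
Fix a large $m$ and let $\tau$ be the first $k\geq m$ with $X_k>1$. Summing up to $\tau$ yields
\[
\tfrac15\,\E\sum_{m\leq k<\tau}X_k\leq32+\sum_{k\geq m}\E[\varepsilon_k]<\infty .
\]
Hence, a.s.\ on the event that $X_k\leq1$ eventually, $\sum_kX_k<\infty$, and therefore $\liminf_k(k\log k)X_k=0$. On this event Lemma \ref{lem:surv} gives $\liminf_k\P(\#\DD(z)=\infty\,|\,\FF_{2^k})=0$, so $\DD(z)$ is a.s.\ finite. This proves \eqref{eq:KS}.

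\subsection{Conclusion}

We now work in either space. Suppose that $u$ is the limit of the directions of a sequence of distinct points of $\DD(z)$. Degrees being finite, there is a branch through $z$ each vertex of which has infinitely many of these points as descendants. By straightness its direction is $u$. So $\DD^\infty(z)$ is the set of such limits, and it is closed.

If $A(x)$ is at distance $k$ from $x$, then $B(|x|)$ contains a ball of radius $k/2$ without Poisson points. By the Borel--Cantelli lemma, a.s.\ $k=O(\log|x|)$ uniformly in $x$. Thus $A(Ru)$ goes to infinity in the direction $u$, and a.s.
\begin{equation}\label{eq:off}
u\notin\DD^\infty(z)\ \Longrightarrow\ f_R(u)=0\text{ for all large }R.
\end{equation}
In $\R^{d+1}$ it follows that $W\leq\sigma(\DD^\infty(z))$.

Call a direction \textit{simple} if exactly one branch reaches it. The vertices at the same graph distance from $0$ as $z$ are finitely many. Their traces are closed and cover $\Sd$, and a simple direction lies in only one of them. So a simple direction $u\in\DD^\infty(z)$ is interior to $\DD^\infty(z)$. Moreover $f_R(u)\to1$, by \eqref{eq:off} applied to the other vertices of this generation.

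In $\H^{d+1}$, almost every direction is simple by Property \ref{prop:known} and Fubini's theorem. Hence $F_R\to W:=\sigma(\DD^\infty(z))$ a.s., and \eqref{eq:KS} holds by \cite{CFT2}.

\begin{proof}[Proof of Item $(ii)$]
For $|x|\geq r_0$, the color of $x$ depends only on $x$ and $\NN\cap B(|x|)$. So the number of red Poisson points in $B(R)\setminus B(r_0)$, minus $\lambda$ times the red volume of this annulus, is a martingale in $R$ with variance at most $\lambda\Vol(B(R))$. It is a.s.\ $o(\Vol(B(R)))$, by Doob's inequality along the radii at which the volume doubles. It remains to check that the red proportion of the volume of $B(R)$ tends to $W$. In $\H^{d+1}$ this holds since $F_R\to W$ a.s. In $\R^{d+1}$, Lemma \ref{lem:var} gives $\int_1^\infty|F_R-W|\,dR/R<\infty$ a.s., and Kronecker's lemma applies. Thus $W(z)=W$, and \eqref{eq:KS} concludes.
\end{proof}

\begin{proof}[Proof of Item $(i)$]
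Suppose that $\DD(z)$ is infinite, so that $\sigma(\DD^\infty(z))\geq W>0$. In $\H^{d+1}$, $\R^2$ and $\R^3$, almost every direction is simple (Property \ref{prop:known} and Lemma \ref{lem:uniq}), so $\DD^\infty(z)$ has an interior point. In $\R^{d+1}$ with $d\geq3$, take $f$ as in Lemma \ref{lem:cont}, which is possible by weak compactness. We have $\int f\,d\sigma=W>0$, and $f=0$ a.e.\ outside $\DD^\infty(z)$ by \eqref{eq:off}. The continuous version of $f$ is positive on a nonempty open set $O$. The set $O\setminus\DD^\infty(z)$ is open and $\sigma$-null, hence empty.

So a.s.\ every nonempty trace has an interior point. Let $u\in\DD^\infty(z)$ be reached by a branch $(z_n)$ through $z$. For large $n$, $\DD^\infty(z_n)$ is a subset of $\DD^\infty(z)$ with nonempty interior, and these sets shrink to $\{u\}$. Hence $u$ is a limit of interior points.
\end{proof}

The rest of the paper takes place in $\R^{d+1}$.

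\section{Regeneration of trajectories}\label{sec:regen}

\subsection{Footprints}

The ancestor of $x$ is determined by the configuration in the closed \textit{lens}
\[
B^+(x):=\overline B(x,|x-A(x)|)\cap\overline B(|x|).
\]
As in \cite{CFT1}, it is convenient to draw edges so that the norm is monotone. We go radially from $x$ to $S(|A(x)|)$, then along a shortest arc of this sphere to $A(x)$. This curve stays in $B^+(x)$.

The \textit{levels} of a trajectory $\pi=\pi_x$ are the integers $t\in[1,|x|]$. The \textit{footprint} $\Phi_t(\pi)$ is the union of those lenses of points of $\pi$ which meet the shell $\{t\leq|\cdot|\leq t+1\}$. Put $w_t(\pi):=1\vee\operatorname{diam}\Phi_t(\pi)$. Consecutive footprints intersect. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:foot}
There exist $C_0\geq 1$ and $\gamma\in(0,1)$ such that, for any $v\in\R^{d+1}$ and $n\geq1$, the following holds with probability at least $1-Ce^{-cn^\gamma}$. If $\pi$ is any trajectory, $I$ is an interval of $n$ of its levels, and the curve of $\pi$ has a point $y\in B(v,1)$ with $\lfloor|y|\rfloor\in I$, then
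\begin{equation}\label{eq:foot}
\sum_{t\in I}w_t(\pi)^{d+1}\leq C_0n .
\end{equation}
\end{lemma}

Set $\ell(t):=\lceil(\log t)^{2/\gamma}\rceil$. Let $\Reg(r)$ be the event that \eqref{eq:foot} holds with $I=(t-\ell(t),t]$, for all trajectories and all their levels $t\geq r/2$. A union bound shows that $\Reg(r)$ holds w.o.p. On this event, for $t\geq r/2$, we have $w_t\leq\ell(t)/10$, which also bounds the length of the edges issued from the shell of level $t$. The union of the footprints within $O(\ell(t))$ levels of $t\geq r$ has diameter $O(\ell(t))$. Finally,
\begin{equation}\label{eq:sumw}
\sum_{t\geq r}(w_t/t)^d\leq Cr^{1-d}\qquad\text{if }d\geq2 .
\end{equation}

\subsection{Gates}

A starting point is \textit{admissible at level $s$} if it lies outside $B(s)$ and is a function of $\NN\setminus B(s)$ and of independent randomness. Consider its trajectory $\pi$. For $t\leq s$, let $x(t)$ be its first vertex in $B(t)$, and $H_t$ the union of the lenses of the preceding points. Let $\GG_t$ be generated by $\NN\setminus B(t)$, the extra randomness, and $\pi$ up to $x(t)$. These $\sigma$-fields increase as $t$ decreases. The set $B(t)^\complement\cup H_t$ is a stopping set. So, by the strong Markov property, $\NN$ is a PPP on $B(t)\setminus H_t$ given $\GG_t$. The same holds for two trajectories, with the union of their sets $H_t$.

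Fix an integer $\kappa\geq8C_0$ and put $h:=2\kappa+2$, $M:=4\kappa+6$, $\Delta:=5M$. The level $t$ is \textit{clear} for $\pi$ if $H_t\cap B(t)\subset\overline B(x(t),\kappa)$, which forces $|x(t)|\geq t-\kappa$. A level with $w_t\leq\kappa$ is clear. So \eqref{eq:foot} implies that at least $7/8$ of the levels of $I$ are clear.\\

\noindent\textbf{Attempts.} At a clear level $t$, let $g$ be the point of $S(t-h)$ with the same direction as $x(t)$. The \textit{attempt} at level $t$ succeeds, and $\pi$ passes through the \textit{gate} $g$, if
\[
\NN\cap B(t)\cap B(g,M)=\{x(t),y\}\quad\text{for some }y\in B(g,1).
\]
The ball $B(g,1)$ avoids $H_t$, and $B(g,M)$ contains both $H_t\cap B(t)$ and $\overline B(x(t),h+1)$. Hence success has probability at least some $p_0>0$ given $\GG_t$, and it implies $A(x(t))=y$.

Let $\P^g$ be $\P$ conditioned on the event that $\NN\cap B(g,M)$ is a single point, lying in $B(g,1)$. Under $\P^g$ we follow the trajectory of this point. The inclusions above give the \textit{gate property}:
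\begin{equation}\label{eq:gate}
\text{given $\GG_t$ and success, $\NN\cap B(|g|+1)$ has the same law as under $\P^g$.}
\end{equation}

For two trajectories, attempts are made at levels clear for both, with candidate gates $g,g'$. If $|g-g'|>2M$, success means that both pass through their gates. Then \eqref{eq:gate} holds with the law $\P^{g,g'}$ conditioned at both points. If $|g-g'|\leq2M$, success means that $\NN\cap B(t)\cap B(g,4M)=\{x(t),x'(t)\}$. Then these two vertices are equal or one is the ancestor of the other, so the trajectories merge. After decreasing $p_0$, success has conditional probability at least $p_0$ in all cases.\\

\noindent\textbf{Searches.} A \textit{search} from level $s$, for one or two trajectories, scans the levels from $s-\Delta$ down to $s/2$. It makes an attempt at each clear level lying at least $\Delta$ below the previous attempt, and it ends at the first success. If there is none, it fails. The outcome of an attempt at level $t$ is $\GG_{t-\Delta}$-measurable, so the probability of making $j$ unsuccessful attempts is at most $(1-p_0)^j$. On $\Reg(s)$, at least $3/4$ of the levels in $(s-\ell(s),s]$ are clear for both trajectories. Hence
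\begin{equation}\label{eq:first}
\text{from admissible points, w.o.p.\ the search succeeds within $\ell(s)$ levels.}
\end{equation}

Starting a new search from the level of each gate, we obtain by \eqref{eq:gate} a Markov chain of gates, or of pairs of gates. It is killed when a search fails or ends by a merger. Its kernel commutes with orthogonal maps.

Consider one step under $\P^g$ or $\P^{g,g'}$, with $|g|=s$. Its \textit{size} $\xi$ is the least number such that $\overline B(g,\xi)$ contains the final set $H_t$ and the balls of radius $4M$ around all attempted gates of the first trajectory, and likewise for $g'$ and the second one. We set $\xi=\infty$ if the search fails. The conditioning event has probability bounded below. So Lemma \ref{lem:foot}, applied to the top $\lfloor cn\rfloor$ levels, and the bound $(1-p_0)^j$ give
\begin{equation}\label{eq:tail}
\P^g(\xi>n)+\P^{g,g'}(\xi>n)\leq Ce^{-cn^\gamma},\qquad 1\leq n\leq s .
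\end{equation}

The steps are not degenerate. Denote the next gates by $g_1,g_1'$, and put $\theta:=\angle(g,g')$, $\theta_1:=\angle(g_1,g'_1)$. There are constants $D,\eta>0$ such that
\begin{equation}\label{eq:nondeg}
\P^g\big(\angle(g,g_1)\geq\tfrac\eta s\big)\geq\tfrac12,\qquad
\P^{g,g'}\big(\xi\leq D,\ |\theta_1-\theta|\geq\tfrac\eta s\big)\geq\tfrac12\quad\text{if }\tfrac{10D}s\leq\theta\leq1 .
\end{equation}
Indeed, choose $D$ so that $\xi\leq D$ with probability at least $3/4$. Then $g_1$ and $g_1'$ have the directions of Poisson points $x\in \overline B(g,D)\setminus B(g,M)$ and $x'\in \overline B(g',D)\setminus B(g',M)$. The mean number of such points with $\angle(g,x)<\eta/s$, or of such pairs with $|\angle(x,x')-\theta|<\eta/s$, is at most $C(D)\eta$. It remains to take $\eta$ small.

\subsection{Angular deviations}

For one trajectory, let $U_i$ be the direction of the $i$-th gate $g_i$, and $\alpha_i:=\angle(g_i,g_{i+1})$. The symmetry of the kernel has the following consequence, which we call \textit{isotropy}. Given $g_1$, the law of the sequence of levels and angles depends only on $|g_1|$. Given also this sequence, $(U_i)$ is a Markov chain in which $U_{i+1}$ is uniform among the directions at angle $\alpha_i$ from $U_i$. We deduce a version of the deviation bound of \cite{GS2} at the diffusive scale.

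\begin{lemma}\label{lem:dev}
Let $x$ be admissible at level $s\geq r$, and let $\mathcal A$ be an event determined by $\NN\setminus B(s)$. For $a\geq1$, uniformly in $x,s,\mathcal A,a$,
\[
\P\Big(\mathcal A,\ \bigcup_{r\leq t\leq s}\Phi_t(\pi_x)\text{ has angular diameter}>ar^{-1/2}\Big)\leq Ce^{-ca^2}\P(\mathcal A)+O(r^{-\infty}).
\]
Consequently, w.o.p.,
\begin{equation}\label{eq:straight}
\angle(y,y')\leq Cr^{-1/2}\log r\quad\text{for all }y\in\NN\setminus B(r)\text{ and }y'\in\DD(y).
\end{equation}
\end{lemma}

\begin{proof}
Run the chain until it passes below level $r$. By \eqref{eq:first}, \eqref{eq:tail} and $\Reg(r)$, w.o.p.\ no search fails and each footprint in question lies within an angle $C\ell(r)/r$ of a gate. At most $2^jr$ steps start in $[2^jr,2^{j+1}r)$, and their truncated sizes $\xi\wedge|g_i|$ have bounded conditional moments of all orders. By Burkholder's inequality, the sum of their squares exceeds $C2^jr$ with probability $O((2^jr)^{-\infty})$. So w.o.p.\ $\sum_i\alpha_i^2\leq C/r$.

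Condition on $\mathcal A$, on $g_1$, and on levels and angles satisfying this bound. By isotropy, the vectors $U_{i+1}-(\cos\alpha_i)U_i$ are martingale differences of norm at most $\alpha_i$, while $\sum_i(1-\cos\alpha_i)\leq C/r$. The maximal Azuma inequality, applied to each coordinate, proves the first claim.

Now apply it with $2^jr$ in place of $r$ and $a=\log(2^jr)$. By Mecke's formula, w.o.p.\ the resulting bound holds for all $j\geq0$ and all Poisson points with norm in $[2^jr,2^{j+2}r]$. Summing over $j$ along the trajectory of $y'$ gives \eqref{eq:straight}.
\end{proof}

\section{Coalescence and proof of Lemma \ref{lem:uniq}}\label{sec:coal}

\subsection{Two trajectories}

Let $p(L)$ be equal to $1$ if $d=1$, to $1/\log L$ if $d=2$, and to $L^{2-d}$ if $d\geq3$. Put $T(L):=\lceil C_1L^2\log(2/p(L))\rceil$, where the constant $C_1$ is chosen below. Two trajectories \textit{merge above $t$} if they share a vertex of norm at least $t$.

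\begin{lemma}\label{lem:two}
Let $g,g'\in S(s)$ with $|g-g'|>2M$, and work under $\P^{g,g'}$.
\begin{itemize}
\item[$(i)$] If $L\geq s^{1/(20d)}$, $T(L)\leq s/4$ and $\angle(g,g')\leq2L/s$, the trajectories merge above $s-T(L)$ with probability at least $cp(L)$.
\item[$(ii)$] If $d=2$ and $\angle(g,g')\leq s^{-2/5}$, they merge above $s^{3/5}$ with probability at least $c$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: one transition.} Let $G(\theta):=\int_\theta^{\pi/2}(\sin\phi)^{1-d}d\phi$. For $u'\in\Sd$, the function $u\mapsto G(\angle(u,u'))$ is harmonic on $\Sd\setminus\{\pm u'\}$.

Consider a step from a pair of gates at level $t$ and angle $\theta\leq1/2$. Assume that $\zeta:=t\theta$ is at least a large constant $K$. Let $\mathcal E:=\{\xi\leq\zeta/10\}$, so that $\P(\mathcal E^\complement)\leq Ce^{-c\zeta^\gamma}$. The closed balls of radius $\zeta/10$ around the two gates are disjoint. On $\mathcal E$, the search only examines these balls, and it produces two gates at an angle $\theta_1\in[\theta/2,3\theta/2]$.

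Apply, to the configuration in one of the balls, an orthogonal map fixing its center. This preserves the law, the event $\mathcal E$ and, on $\mathcal E$, the clear levels and the outcomes of the attempts. It moves one new gate and not the other. Averaging over these maps in both balls, the mean value property gives
\begin{equation}\label{eq:mart}
\E[(G(\theta_1)-G(\theta))\ind_{\mathcal E}]=0 .
\end{equation}
Let $Q(\theta)$ be $\theta^2$ or $\theta^{-d}$. In both cases the derivative of $Q'(\theta)(\sin\theta)^{d-1}$ is at least $c\theta^{d-3}Q(\theta)$ on $(0,1]$. Integrating twice, we get on $\mathcal E$
\[
Q(\theta_1)\geq Q(\theta)+\frac{Q'(\theta)}{G'(\theta)}\big(G(\theta_1)-G(\theta)\big)+cQ(\theta)\,\frac{(\theta_1-\theta)^2}{\theta^2}.
\]
Together with \eqref{eq:mart} and \eqref{eq:nondeg}, this gives for large $K$
\begin{equation}\label{eq:drift}
\E[Q(\theta_1)\ind_{\mathcal E}]\geq Q(\theta)(1+c\zeta^{-2}).
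\end{equation}

\noindent\textbf{Step 2: two submartingales.} Set $\Theta:=4L/s$ and $s_*:=s-T(L)/2$ in case $(i)$. Set $\Theta:=s^{-1/3}$ and $s_*:=2s^{3/5}$ in case $(ii)$. Stop the chain when it is killed or when one of the following occurs, listed in order of priority:
\[
\text{(a) }t<s_*,\qquad\text{(b) }\theta>\Theta,\qquad\text{(c) }\zeta<K .
\]
All functions are given the value $0$ after killing.

By \eqref{eq:drift}, $(\theta\wedge2\Theta)^2$ gains at least $c/t^2$ in mean at each step before stopping. So from a state at level $t$, the mean number of remaining steps is at most $C(t\Theta)^2$. By \eqref{eq:tail},
\begin{equation}\label{eq:exit}
\text{the mean number of levels descended before stopping is at most }C(t\Theta)^2 .
\end{equation}

Next, let $\psi(\theta):=(G(\theta)-G(\Theta))^+/(G(1/s)-G(\Theta))$. Since $\zeta>2M$ for every pair of gates, $\psi(\theta)+\zeta^{-d}$ takes values in $[0,2]$. By \eqref{eq:mart}, the first term loses at most $Ce^{-c\zeta^\gamma}$ in mean at each step. By \eqref{eq:drift}, and because the level decreases, the second term gains at least $c\zeta^{-d-2}$. For large $K$ the stopped sum is thus a submartingale, and
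\begin{equation}\label{eq:ost}
\psi(\angle(g,g'))\leq2\P(\text{a})+(s_*\Theta)^{-d}+2\P(\text{c}).
\end{equation}
In case (c), with conditional probability at least $c(K)$, the lower of the two current vertices is the ancestor of the higher one. Indeed, it suffices that a bounded region contain no further Poisson point. The trajectories then merge above $s_*-1$. It remains to bound $\P(\text{c})$ from below.\\

\noindent\textbf{Step 3: conclusion.} W.o.p.\ all steps have size at most $\ell(s)$. In case $(i)$, the left side of \eqref{eq:ost} is at least $cp(L)$, and $(s_*\Theta)^{-d}\leq L^{-d}=o(p(L))$. By \eqref{eq:exit}, from any state the stopped chain descends $CL^2$ more levels with probability at most $1/2$. As $\ell(s)\leq L^2$, the Markov property gives
\[
\P(\text{a})\leq2\cdot2^{-cT(L)/L^2}+O(s^{-\infty}).
\]
This is an arbitrarily small multiple of $p(L)$ if $C_1$ is large. Hence $\P(\text{c})\geq cp(L)$.

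In case $(ii)$, $G(\theta)=\log(1/\theta)+O(1)$. So the left side of \eqref{eq:ost} is at least $1/10-o(1)$, while $s_*\Theta\to\infty$. If steps are short, (a) requires visiting a level in $[2s_*,3s_*]$ and then descending $s_*$ more levels. By \eqref{eq:exit} this has probability at most $Cs_*\Theta^2=o(1)$. Hence $\P(\text{c})\geq c$.
\end{proof}

\subsection{Counting the branches}

Let $V_t$ be the set of vertices $x$ which lie on a branch and satisfy $|A(x)|<t\leq|x|$. For a deterministic $u\in\Sd$, define $V_t^u$ in the same way using only the branches of direction $u$. Both cardinalities are at least $1$ and nondecreasing in $t$. They have second moments polynomial in $t$, since $V_t\subset B(2\rho)$ on $\Reg(\rho)$ for every $\rho\geq t$.

These sets depend only on the edges issued from $\NN\setminus B(t)$. Let $\widetilde V_t$ be the set $V_t$ computed from $\NN\setminus B(t-\ell(t))$, and replaced by $\emptyset$ if it has more than $t^{d+2}$ points. Define $\widetilde V_t^u$ likewise. The points of these sets are admissible at level $t-\ell(t)$, and w.o.p.\ $\widetilde V_t=V_t$ and $\widetilde V^u_t=V^u_t$.

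\begin{lemma}\label{lem:step}
Let $n(t):=\E[\#V_t]$. Assume that $L\geq t^{1/(20d)}$ and $T(L)\leq t/5$. Let $b$ bound from above the mean of the least number of sets of angular diameter at most $L/t$ which cover the directions of $V_t$. Then
\[
n(t-2T(L))-b\leq(1-cp(L))(n(t)-b)+O(t^{-\infty}).
\]
The same holds with $V^u$ in place of $V$.
\end{lemma}

\begin{proof}
Form disjoint pairs of points of $\widetilde V_t$ within the sets of a minimal cover. The mean number of pairs is at least $(n(t)-b)/2-O(t^{-\infty})$. For each pair, run a search from level $t-\ell(t)$. By \eqref{eq:first} and $\Reg(t)$, w.o.p.\ it ends above $t-3\ell(t)$, either by a merger or with two gates at angle at most $2L/t$. Lemma \ref{lem:two}$(i)$ applies to these gates. So the mean number of pairs merging above $t-2T(L)$ is at least $cp(L)(n(t)-b)-O(t^{-\infty})$. Following trajectories defines a surjection from $V_t$ onto $V_{t-2T(L)}$. It identifies the two points of each of these disjoint pairs, which proves the inequality.
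\end{proof}

\begin{lemma}\label{lem:count}
$\E[\#V_r]\leq C(\log r)(\log\log r)/a_r$.
\end{lemma}

\begin{proof}
For $t\in[r,2r]$ we may take $b=b(L):=C(r/L)^d$. Start at level $2r$ and use in turn the values $L_j:=2^j(2r)^{1/(20d)}$. After $C(\log r)/p(L_0)$ applications of Lemma \ref{lem:step}, which consume $o(r)$ levels, the mean is at most $2b(L_0)$. For $j\geq1$, another $C/p(L_j)$ applications bring the bound from $2b(L_{j-1})$ to $2b(L_j)$. They consume $CT(L_j)/p(L_j)$ levels. This is at most $CL_j^2$ if $d=1$, and at most $CL_j^d\log r\log\log r$ if $d\geq2$.

These costs grow geometrically. So we remain above level $r$ until $L_j^2$ is of order $r$ if $d=1$, and until $L_j^d$ is of order $r/(\log r\log\log r)$ if $d\geq2$. Since $n(\cdot)$ is nondecreasing, $n(r)\leq2b(L_j)$ for this last value of $j$, which gives the bound.
\end{proof}

\subsection{Proof of Lemma \ref{lem:uniq}}

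Let $d=2$ and $n(t):=\E[\#V_t^u]$. By \eqref{eq:straight}, w.o.p.\ $V_t^u$ lies within an angle $Ct^{-1/2}\log t$ of $u$. Rotation invariance and Lemma \ref{lem:count} then give $n(t)\leq C(\log t)^4$. We first lower this exponent.

Fix $\beta>0$. Each point of $V^u_t$ lies on the trajectory of a point of $V^u_{t^2}$, and w.o.p.\ the latter is within an angle $Ct^{-1}\log t$ of $u$. Apply Lemma \ref{lem:dev} to each point of $\widetilde V^u_{t^2}$, with $a=\frac12(\log t)^\beta$. The mean number of points of $V_t^u$ at angle more than $t^{-1/2}(\log t)^\beta$ from $u$ is thus at most $Ce^{-ca^2}n(t^2)+o(1)=o(1)$.

For $r\leq t\leq r^2$, Lemma \ref{lem:step} therefore applies with $L=t^{1/2}(\log r)^{-\beta}$ and $b=C(\log r)^{4\beta}$. Here $p(L)\geq1/\log r$, and each application lowers $\log t$ by at most $C(\log r)^{-2\beta}\log\log r$. Going from $r^2$ down to $r$, we get
\begin{equation}\label{eq:small}
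n(r)\leq b+C(\log r)^4\exp\Big(-c\frac{(\log r)^{2\beta}}{\log\log r}\Big)+o(1)\leq C(\beta)(\log r)^{4\beta}.
\end{equation}

Now pair the points of $\widetilde V^u_{r^2}$ arbitrarily, and repeat the proof of Lemma \ref{lem:step} using Lemma \ref{lem:two}$(ii)$. Its condition on the angle holds w.o.p.\ by \eqref{eq:straight}. We obtain
\[
n(r)-1\leq(1-c)(n(r^2)-1)+O(r^{-\infty}),
\]
with $c$ independent of $\beta$. Choose $\beta$ so that $(1-c)2^{4\beta}<1$. Iterating along $r^{2^j}$ and using \eqref{eq:small} gives $n(r)-1=O(r^{-\infty})$. Since $n(\cdot)$ is nondecreasing and $\#V_r^u\geq1$, a.s.\ $\#V_r^u=1$ for all $r$. \qed

\section{Proofs of Lemmas \ref{lem:var} and \ref{lem:surv}}\label{sec:mom}

In this section $Y$ is a function of $\NN\cap B(r)$ with $|Y|\leq1$, and $U,U'$ are independent uniform directions. All error terms are uniform in $Y$ and in $R\geq2r$. For a gate $g$ outside $B(r+M)$, set
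\[
\chi(g):=\E^g\big[Y\ind_{\{\text{the trajectory contains }z\}}\big].
\]

\subsection{Loss of memory}

\begin{lemma}\label{lem:mem}
Let $\mathcal Z$ be a random set of at most $r^{d+3}$ points, admissible at level $2r$, such that the law of $(\NN,\mathcal Z)$ is rotation invariant. Then
\[
\E\big[Y\,\#\{x\in\mathcal Z:x\text{ is red}\}\big]=\E[\#\mathcal Z]\;\E[YF_R]+O(r^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $\pi'$ be the trajectory of $RU'$ in an independent PPP $\NN'$. For each $x\in\mathcal Z$, run a search from level $2r$ for $\pi_x$ and $\pi'$, each in its own configuration. Attempts are made at levels clear for both, and they succeed when both trajectories pass through their gates. As for \eqref{eq:first}, w.o.p.\ all these searches succeed within $\ell(2r)$ levels. They produce gates $g_x,g'_x$ with $|g_x|=|g'_x|$. The sums below run over the points $x$ for which this happens.

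Conditioning on $(\NN',U')$ and using \eqref{eq:gate}, the left side equals $\E\sum_x\chi(g_x)+O(r^{-\infty})$. Conditioning on $(\NN,\mathcal Z)$ instead, we get $\E[\#\mathcal Z]\,\E[YF_R]=\E\sum_x\chi(g'_x)+O(r^{-\infty})$. The intensity measures of $\sum_x\delta_{g_x}$ and $\sum_x\delta_{g'_x}$ are rotation invariant and have the same radial part. Hence they are equal.
\end{proof}

\subsection{A second moment bound}

\begin{lemma}\label{lem:second}
If $0\leq Y\leq1$, then $\E[Y\,\Var(F_R\,|\,\FF_r)]\leq Ca_r\E[YF_R]+O(r^{-\infty})$.
\end{lemma}

\begin{proof}
Let $\NN'$ agree with $\NN$ in $B(r)$ and be an independent PPP outside. Let $\pi$ be the trajectory of $RU$ in $\NN$, and $\pi'$ that of $RU'$ in $\NN'$. Denote by $H,H'$ the parts of their sets $H_r$ lying outside $B(r)$. Let $\NN''$ agree with $\NN$ on $B(r)\cup H$ and with $\NN'$ elsewhere. By the stopping set property, $(\NN'',U,U')$ has the law of $(\NN,U,U')$. In $\NN''$, the trajectory of $RU$ is $\pi$, and that of $RU'$ is $\pi'$ unless $H$ meets $H'$. As $\pi$ and $\pi'$ are independent given $\FF_r$,
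\begin{equation}\label{eq:meet}
\E[Y\,\Var(F_R\,|\,\FF_r)]\leq\E\big[Y\ind_{\{z\in\pi\}}\ind_{\{H\cap H'\neq\emptyset\}}\big].
\end{equation}
Note that $\E[Y\ind_{\{z\in\pi\}}]=\E[YF_R]$.

Let $d=1$. By Lemma \ref{lem:dev}, w.o.p.\ a meeting implies $\angle(U,U')\leq2a_r$. Since $U'$ is independent of $(\NN,U)$, the result follows.

Let $d\geq2$. Resample $\NN'$ inside $B(r)$, and let $\pi^\circ$ be the new trajectory of $RU'$. It is independent of $(\NN,U)$ and its law is rotation invariant. W.o.p.\ $\Reg(r)$ holds for $\NN$, for $\NN'$ and for the resampled configuration. Then $\pi'$ and $\pi^\circ$ have the same footprints at levels $t\geq t_0:=r+\ell(r)$. So a meeting implies that $\Phi_t(\pi)$ intersects $\Phi_t(\pi^\circ)$ for some $t\geq t_0$, or that $\Phi_{t_0}(\pi)$ and $\Phi_{t_0}(\pi^\circ)$ are within distance $C\ell(r)$.

Condition on $(\NN,U)$, and on $\pi^\circ$ up to a uniform rotation. If both trajectories satisfy the bounds defining $\Reg(r)$, the conditional probability of the last event is at most
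\[
C\sum_{t\geq t_0}\Big(\frac{w_t(\pi)+w_t(\pi^\circ)}t\Big)^d+C\Big(\frac{\ell(r)}r\Big)^d\leq Cr^{1-d},
\]
by \eqref{eq:sumw}. Inserting this into \eqref{eq:meet} concludes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Let $R,R'\geq2r$. Lemma \ref{lem:mem} with $\mathcal Z=\{R'U\}$ shows that $\E[F_R-F_{R'}\,|\,\FF_r]$ has $L^1$ norm $O(r^{-\infty})$. Lemma \ref{lem:second} with $Y=1$ then gives $\E|F_R-F_{R'}|\leq Ca_r^{1/2}\leq Cr^{-1/5}$. As $0\leq F_R\leq1$, the convergence statements follow. For the variance bound, let $R\to\infty$ in Lemma \ref{lem:second}, with $Y$ the indicator of $\{\Var(W\,|\,\FF_r)>Ca_r\mu_r\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:surv}]
If $\DD(z)$ is infinite, then $V_{3r}$ contains a red vertex. Apply Lemma \ref{lem:mem} to $\mathcal Z=\widetilde V_{3r}$, let $R\to\infty$ and use Lemma \ref{lem:count}. For $0\leq Y\leq1$ we get
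\[
\E\big[Y\ind_{\{\#\DD(z)=\infty\}}\big]\leq C(\log r)(\log\log r)\,\E[Y\mu_r]/a_r+O(r^{-\infty}).
\]
Take for $Y$ the indicator of the event on which $\P(\#\DD(z)=\infty\,|\,\FF_r)$ exceeds $C(\log r)(\log\log r)\mu_r/a_r$.
\end{proof}

\section{Proof of Lemma \ref{lem:cont}: continuity of the density}\label{sec:cont}

Let $d\geq3$. For $\varphi\in L^2(\sigma)$, with norm $\|\varphi\|$, put $F_R(\varphi):=\int\varphi f_R\,d\sigma$. We bound separately the contributions of the outside and of the inside of $B(r)$. Throughout, $R\geq5r$ and $q\geq2$.

\begin{lemma}\label{lem:out}
$\big\|F_R(\varphi)-\E[F_R(\varphi)\,|\,\FF_r]\big\|_{L^q(\P)}^2\leq C(q)\,\ell(r)^{2d+1}r^{1-d}\|\varphi\|^2$.
\end{lemma}

\begin{proof}
Cut each shell $\{t\leq|\cdot|<t+1\}$, $r\leq t<R$, into cells by intersecting it with the unit cubes of the lattice. Reveal the cells one at a time, in order of increasing $t$. The martingale increment $\delta_Q$ of a cell $Q$ is the conditional mean of the change in $F_R(\varphi)$ when $\NN\cap Q$ is resampled. This resampling affects $f_R(u)$ only if a lens of $\pi_{Ru}$ meets $Q$.

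Let $Q$ lie in the shell of level $t$, and set $t':=t+2\ell(t)$. If $t'\leq R$, let $Z_t(u)$ be the first vertex in $B(t')$ of the trajectory of $Ru$ built on $\NN\setminus B(t+1)$. Otherwise let $Z_t(u):=Ru$. This point is independent of the cells revealed so far. On $\Reg(t)$, a lens of $\pi_{Ru}$ can meet $Q$ only if $Z_t(u)$ is within distance $C\ell(t)$ of $Q$. Denoting by $k_Q(u)$ the probability of the latter event,
\[
\|\delta_Q\|_{L^q(\P)}\leq\int|\varphi|k_Q\,d\sigma+\|\varphi\|\,\P(\Reg(t)^\complement)^{1/q}.
\]
Rotation invariance gives $\int k_Q\,d\sigma\leq C(\ell(t)/t)^d$. Also $\sum_Qk_Q(u)\leq C\ell(t)^{d+1}$, where the sum is over the cells of the shell. By the Cauchy--Schwarz inequality, this shell contributes at most $C(q)\ell(t)^{2d+1}t^{-d}\|\varphi\|^2$ to $\sum_Q\|\delta_Q\|_{L^q(\P)}^2$. We sum over $t\geq r$ and apply Burkholder's inequality.
\end{proof}

Let $\Pi_n$ be the orthogonal projection of $L^2(\sigma)$ onto the spherical harmonics with degree in $[n,2n)$.

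\begin{lemma}\label{lem:in}
If $\varphi=\Pi_n\varphi$ and $r=\lfloor n^{7/4}\rfloor$, then $\|\E[F_R(\varphi)\,|\,\FF_r]\|_{L^q(\P)}=O(r^{-\infty})\|\varphi\|$.
\end{lemma}

\begin{proof}
Since $|F_R(\varphi)|\leq\|\varphi\|$, it suffices to bound the $L^1$ norm, that is, $|\E[YF_R(\varphi)]|$ for $Y$ as in Section \ref{sec:mom}. Run the chain from $g_0:=Ru$ until its first gate $g_J$ below level $3r$. W.o.p.\ no search fails, and then $|g_J|\geq3r/2-h$.

Let $\mathsf M_\alpha$ be the self-adjoint operator which averages over the directions at angle $\alpha$. Isotropy applies to the first step too, and the law of the levels and angles does not depend on $u$. So \eqref{eq:gate} gives
\[
\E[Yf_R(u)]=\E\big[\big(\mathsf M_{\alpha_0}\cdots\mathsf M_{\alpha_{J-1}}\chi(|g_J|\,\cdot)\big)(u)\big]+O(r^{-\infty}),
\]
where the expectation is restricted to the event that no search fails. On harmonics of degree $j$, $\mathsf M_\alpha$ is the multiplication by $P_j(\cos\alpha)$, where $P_j$ is the Gegenbauer polynomial normalized by $P_j(1)=1$. As $|\chi|\leq1$,
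\[
|\E[YF_R(\varphi)]|\leq\|\varphi\|\Big(\E\max_{n\leq j<2n}\prod_{i<J}|P_j(\cos\alpha_i)|+O(r^{-\infty})\Big).
\]
The function $P_j(\cos\alpha)$ is an even trigonometric polynomial of degree $j$, bounded by $1$, with second derivative $-j(j+d-1)/d$ at $0$. Its fourth derivative is bounded by $j^4$, by Bernstein's inequality. Hence $|P_j(\cos\alpha)|\leq1-c(j\alpha)^2$ when $j\alpha$ is small.

By \eqref{eq:tail}, \eqref{eq:nondeg} and Azuma's inequality, w.o.p.\ at least $cr/\ell(r)$ steps starting in $[3r,4r]$ satisfy $c/r\leq\alpha_i\leq C\ell(r)/r$. Since $n\ell(r)/r\to0$, the product is then at most $\exp(-cn^2/(r\ell(r)))=O(r^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
For $v\in\Sd$ we have $(\Pi_nf_R)(v)=F_R(\varphi_v)$, where $\varphi_v$ is the kernel of $\Pi_n$ at $v$, and $\|\varphi_v\|^2=\operatorname{rank}\Pi_n\leq Cn^d$. For $d\geq3$,
\[
\frac d2-\frac74\cdot\frac{d-1}2=\frac{7-3d}8\leq-\frac14 .
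\]
So the two lemmas give $\|\Pi_nf_R\|_{L^q(\P\otimes\sigma)}\leq C(q)n^{-1/5}$ for large $n$ and $R\geq5n^{7/4}$. This bound passes to the weak limit $f$.

By Bernstein's inequality on great circles, the modulus of a spherical polynomial of degree less than $2n$ stays above half its maximum on a cap of radius $1/(4n)$. Thus $\|\Pi_nf\|_\infty\leq Cn^{d/q}\|\Pi_nf\|_{L^q(\sigma)}$. With $q=10d$ we get $\E\|\Pi_nf\|_\infty\leq Cn^{-1/10}$. Hence the expansion $f=\int f\,d\sigma+\sum_{k\geq0}\Pi_{2^k}f$ a.s.\ converges uniformly.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:foot}}

\noindent\textbf{Step 1: bad sites.} Let $m:=d+4$ and let $k_0$ be a large constant. For an integer $k\geq k_0$, a site $v\in\mathbb Z^{d+1}$ is \textit{$k$-bad} if one of the following holds:
\begin{itemize}
\item[(a)] $B(v,2k^m)$ contains an open ball of radius $k/2$ without Poisson points;
\item[(b)] $B(v,k^m)$ contains a sequence of $k^{d+2}$ Poisson points, with decreasing norms in $[|v|-2k,|v|+2k]$, each within distance $k$ of the previous one.
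\end{itemize}
The probability of (a) is at most $Ck^{m(d+1)}e^{-ck^{d+1}}$. For (b), use Mecke's formula in polar coordinates. A sphere meets a ball of radius $k$ in an area at most $Ck^d$. So with $N=k^{d+2}$, the probability is at most $Ck^{md}(Ck^d)^{N-1}(4k)^N/N!\leq Ck^{md}(C/k)^N$. Hence $\P(v\text{ is $k$-bad})\leq e^{-k}$. Let $K(v)$ be the least integer $K\geq k_0$ such that $v$ is $k$-bad for no $k\geq K$.\\

\noindent\textbf{Step 2: a deterministic bound.} Let $y$ be a point of the curve of $\pi$ lying in the closed unit cube centered at $v$, with $t:=\lfloor|y|\rfloor\geq1$. We claim that
\begin{equation}\label{eq:wK}
w_t(\pi)\leq4K(v)^m .
\end{equation}
Write $K=K(v)$, and let $k(x)$ be the least $k\geq K$ with $|x-v|\leq k^m$. A lens of radius larger than $k$ contains an empty ball of radius $k/2$ touching $x$. So $|x-A(x)|\leq k(x)$, by (a). If $k(x)>K$, then $|x-v|>(k(x)-1)^m$, so $B^+(x)$ is at distance more than $k(x)^m/2$ from $v$. This has two consequences. First, the point $x_*$ of $\pi$ whose edge carries $y$ has $k(x_*)=K$, so $|x_*-v|\leq2K$ and $t\leq|x_*|\leq t+1+K$. Second, for $k\geq K$, every edge with an endpoint in $\overline B(v,k^m/2)$ has length at most $k$.

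Suppose that the lens of some $x\in\pi$ meets the shell of level $t$, and that $k:=k(x)>K$. All points of $\pi$ between $x_*$ and $x$ have norm in $[t,t+1+k]$. Moving from $x_*$ towards $x$, we visit more than $k^{d+2}+1$ of them before leaving $\overline B(v,k^m/2)$. All are Poisson points, except perhaps the starting point of $\pi$. Then (b) holds, a contradiction. Hence $\Phi_t(\pi)\subset\overline B(v,K^m+K)$, which proves \eqref{eq:wK}.\\

\noindent\textbf{Step 3: lattice animals.} Sites are adjacent when their closed cubes touch. Put $P:=2m(d+1)+2$. Fix a site $v_0$ and an integer $N\geq1$, and consider the connected sets $\Gamma\ni v_0$ of $N$ sites. For $k\geq k_0$, let $j:=\lceil Nk^{-P}\rceil$.

Suppose that such a set contains $j$ sites which are $k$-bad and at mutual distances larger than $4k^m$. List them along a depth-first tour of $\Gamma$. This gives $v_1,\dots,v_j$ with $\sum_i\|v_i-v_{i-1}\|_\infty\leq2N$. The number of such sequences is at most
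\[
e^{2j}\Big(\sum_{v\in\mathbb Z^{d+1}}e^{-j\|v\|_\infty/N}\Big)^j\leq\big(Ck^{P(d+1)}\big)^j .
\]
The $j$ events are independent, so the supposition has probability at most $(Ck^{P(d+1)}e^{-k})^j\leq e^{-kj/2}$. Since $kj\geq k\vee N^{1/P}$, the sum over $k$ is at most $Ce^{-N^{1/P}/4}$.

Outside this event, each $\Gamma$ contains at most $Ck^{m(d+1)}Nk^{-P}$ sites that are $k$-bad, for every $k$. Therefore
\begin{equation}\label{eq:animal}
\sum_{v\in\Gamma}K(v)^{m(d+1)}\leq CN+CN\sum_{k\geq k_0}k^{2m(d+1)-P}\leq C\,\#\Gamma .
\end{equation}

\noindent\textbf{Step 4: conclusion.} Let $\Gamma$ be the set of sites whose cube meets the part of the curve of $\pi$ on which $\lfloor|\cdot|\rfloor\in I$. It is connected, since the norm is monotone along the curve. It has at least $cn$ sites, and it contains one of the boundedly many sites near the point prescribed in the lemma. So, with $\gamma:=1/P$, \eqref{eq:animal} holds for all such $\Gamma$ outside an event of probability $Ce^{-cn^\gamma}$.

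Each cube meets a bounded number of shells. Thus \eqref{eq:wK} and \eqref{eq:animal} give $\sum_{t\in I}w_t^{d+1}\leq C\,\#\Gamma$. By \eqref{eq:animal} again, at least half of the sites of $\Gamma$ have $K(v)\leq C$. By \eqref{eq:wK}, the cube of such a site meets a footprint $\Phi_t$, $t\in I$, of bounded diameter. There are at most $Cn$ such cubes. Hence $\#\Gamma\leq Cn$, and \eqref{eq:foot} follows. \qed

\begin{thebibliography}{99}
\bibitem{BB} F.~Baccelli and C.~Bordenave. The radial spanning tree of a Poisson point process. \textit{Ann. Appl. Probab.} 17, 2007.
\bibitem{BCT} F.~Baccelli, D.~Coupier and V.~C.~Tran. Semi-infinite paths of the two-dimensional radial spanning tree. \textit{Adv. Appl. Probab.} 45, 2013.
\bibitem{BG} M.~Bramson and D.~Griffeath. Asymptotics for interacting particle systems on $\mathbb Z^d$. \textit{Z. Wahrsch. Verw. Gebiete} 53, 1980.
\bibitem{Bus} O.~Busani. Non-existence of three non-coalescing infinite geodesics with the same direction in the directed landscape. arXiv:2401.00513.
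\bibitem{Cou} D.~Coupier. Multiple geodesics with the same direction. \textit{Electron. Commun. Probab.} 16, 2011.
\bibitem{CFT1} D.~Coupier, L.~Flammant and V.~C.~Tran. Hyperbolic Radial Spanning Tree. \textit{Stochastic Process. Appl.}, 2024. arXiv:2012.03467.
\bibitem{CFT2} D.~Coupier, L.~Flammant and V.~C.~Tran. Thick trace at infinity for the Hyperbolic Radial Spanning Tree. arXiv:2301.02717.
\bibitem{CSST} D.~Coupier, K.~Saha, A.~Sarkar and V.~C.~Tran. The 2d-directed spanning forest converges to the Brownian web. \textit{Ann. Probab.} 49, 2021.
\bibitem{CGGK} J.~T.~Cox, A.~Gandolfi, P.~S.~Griffin and H.~Kesten. Greedy lattice animals I: upper bounds. \textit{Ann. Appl. Probab.} 3, 1993.
\bibitem{GS1} T.~Garcia-Sanchez. The Directed Spanning Forest: coalescence versus dimension. arXiv:2507.13289.
\bibitem{GS2} T.~Garcia-Sanchez. The Radial Spanning Tree is straight in all dimensions. arXiv:2601.08667.
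\bibitem{HN} C.~D.~Howard and C.~M.~Newman. Geodesics and spanning trees for Euclidean first-passage percolation. \textit{Ann. Probab.} 29, 2001.
\bibitem{KS} H.~Kesten and B.~P.~Stigum. A limit theorem for multidimensional Galton--Watson processes. \textit{Ann. Math. Statist.} 37, 1966.
\end{thebibliography}

\end{document}
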